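\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{girthconj}{Girth Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\girth}{\operatorname{girth}}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\PML}{\mathcal{PML}}

\begin{document}

\title[Girth in subsurfaces]{Girth in Subsurfaces and a Counterexample to the Girth Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Jerdonek's girth for curves on the boundary of a handlebody. In any subsurface, a non-simple curve has at least twice the least girth of a simple curve. If a curve of girth $a$ fills a subsurface, then some essential disc meets that subsurface in at most $\max(a,3)$ arcs. Both bounds are sharp. We also disprove the Girth Conjecture, with closed hyperbolic examples in every genus at least three.
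\end{abstract}

\maketitle

\section{Introduction}

Can self-intersections make a curve on the boundary of a handlebody algebraically simpler? Jerdonek \cite{Je} studied this question with the following invariant. The \emph{girth} of a closed curve $\gamma$ in a handlebody $H$ is the least number of points in which a curve homotopic to $\gamma$ meets an essential disc. Girth zero means that $\gamma$ is conjugate into a proper free factor of $\pi_1(H)$. He conjectured that for the relators of a Heegaard splitting the answer is no.

\begin{girthconj}[\cite{Je}]
Suppose that $H\cup H'$ is a Heegaard splitting of a closed orientable $3$-manifold. Suppose that $\gamma\subset\bd H$ is null-homotopic in $H'$, and is neither trivial nor a proper power in $\pi_1(H)$. Then some essential simple closed curve in $\bd H$ bounds a disc in $H'$ and has girth in $H$ at most $\girth(\gamma)$.
\end{girthconj}

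The main theorem of \cite{Je} is a test case. It says that the least girth of an essential closed curve in a compact surface $S\subset\bd H$ is attained by a simple curve. In this paper we bring that theorem to a sharp form, and we show that the conjecture itself is false.

\begin{mainthm}
Let $S$ be a compact surface in $\bd H$. Let $n$ be the least girth of an essential simple closed curve in $S$. Then every essential closed curve in $S$ that is not homotopic in $S$ to a simple curve has girth at least $2n$.
\end{mainthm}

This contains Jerdonek's theorem. When $n>0$, it shows that \emph{every} minimizing curve is simple, and so is every essential curve of girth less than $2n$. The square of a minimizing curve has girth $2n$, so the factor two cannot be raised.

Jerdonek's proof starts from a curve of girth $a$ that fills $S$. It produces a disc meeting $S$ in at most $|\chi(S)|+a+1$ arcs. Our method removes the dependence on $S$.

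\begin{theorem}\label{filling}
Let $\gamma$ be a closed curve that fills an essential subsurface $S$ of $\bd H$. Then some essential disc in $H$ meets $\bd S$ in at most $2\max(\girth(\gamma),3)$ points.
\end{theorem}

Both terms of the maximum are needed, by Example~\ref{octahedron}.

Let $\nn(\bd S)$ be the normal closure of the boundary curves in $\pi_1(S)$. As a step toward the Girth Conjecture, \cite[Conjecture 1.4]{Je} asserts that the least girth of an essential curve in $\nn(\bd S)$ is attained by a simple curve. We prove this whenever that least girth is three or more.

\begin{theorem}\label{relators}
Let $S$ be a compact connected surface in $\bd H$. Let $\gamma$ be an essential closed curve in $\nn(\bd S)$. Then $\nn(\bd S)$ contains an essential simple closed curve of girth at most $\max(\girth(\gamma),3)$.
\end{theorem}

These results do not extend to all the relators of a Heegaard splitting.

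\begin{theorem}\label{counter}
For each $g\geq3$, infinitely many closed hyperbolic $3$-manifolds of Heegaard genus $g$ have a genus $g$ splitting $H\cup H'$ with the following properties.
\begin{enumerate}
\item Some closed curve in $\bd H$ is null-homotopic in $H'$, is neither trivial nor a proper power in $\pi_1(H)$, and has girth zero in $H$.
\item Every essential simple closed curve in $\bd H$ that bounds a disc in $H'$ has girth at least two in $H$.
\end{enumerate}
Thus the Girth Conjecture fails in every genus at least three.
\end{theorem}

The splittings in Theorem~\ref{counter} are not new. They are obtained by tubing the one-sided splittings of Rubinstein \cite{Ru}. Johnson and Rubinstein \cite{JR} and Johnson \cite{Jo} showed that such splittings can be strongly irreducible; see also \cite{Li}. Our observation is that a proper free factor of $\pi_1(H)$ nevertheless fails to inject into the fundamental group of the manifold. We include a short proof of strong irreducibility for the examples we use.

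The positive results rest on one planar graph in the universal cover of $H$. For a single simple curve this graph appears in \cite[Lemma 4.4]{Je}, and part (2) of our Main Lemma is a version of \cite[Lemma 8.5]{Je}. The new step is to apply Euler's formula to the graph. This replaces the disc systems and half-discs of \cite{Je}, and it reproves the main theorem there.

Two questions remain open. Our counterexamples have Hempel distance two, and we do not decide the Girth Conjecture for distance at least three, or in genus two. We also do not decide \cite[Conjecture 1.4]{Je} when the least girth of a simple curve in $\nn(\bd S)$ is two or three.

Section~\ref{prelim} fixes notation and recalls the facts we need about girth. Section~\ref{onesided} proves Theorem~\ref{counter}. Section~\ref{main} deduces the Main Theorem and Theorem~\ref{filling} from the Main Lemma, whose proof occupies Section~\ref{mainlemma}. Section~\ref{boundary} proves Theorem~\ref{relators}.

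\section{Discs, Trees, and Filling Curves}\label{prelim}

Throughout, $H$ is an orientable handlebody with boundary $\Sigma$ and universal cover $\widetilde H$. The surface $P=\bd\widetilde H$ is connected and planar. A closed curve in a surface is \emph{essential} if it is not null-homotopic in that surface. A subsurface of $\Sigma$ is \emph{essential} if it is compact and connected, has nonempty boundary, and has no boundary curve that bounds a disc in $\Sigma$.

Let $D$ be an essential disc in $H$, and fix a lift $\widetilde D$. A \emph{lift} of a closed curve $\gamma$ is a component of the pullback of $\widetilde H\to H$ to the domain of $\gamma$. Call a lift \emph{mixed} if it crosses $\widetilde D$ an odd number of times. Write $\gamma\wedge D$ for the number of mixed lifts. This is the translation length of $\gamma$ on the tree dual to the lifts of $D$. By \cite[Section 2]{Je}, we have $\girth(\gamma)=\min_D\gamma\wedge D$. In particular $\girth(\gamma^k)=k\girth(\gamma)$ for $k\geq1$.

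For a finite union $C$ of closed curves in $\Sigma$, let $\omega(C)$ be the least value of $|C\cap\bd D|$ over essential discs $D$ in general position with $C$. No homotopy of $C$ is allowed here. We quote two facts.

\begin{lemma}[{\cite[Lemmas 4.1 and 4.6]{Je}}]\label{simple}
A simple closed curve $c$ in $\Sigma$ satisfies $\omega(c)=\girth(c)$. If $H$ has genus at least two, this number is not one.
\end{lemma}

The second fact is the loop theorem with control on length.

\begin{lemma}[{\cite[Lemma 4.2 and the remark after it]{Je}}]\label{loop}
Let $C$ be a finite union of closed curves in $\Sigma$. Let $\phi$ be an essential closed curve in $\Sigma$ that is null-homotopic in $H$ and in general position with $C$. Then $\phi$ crosses $C$ at least $\omega(C)$ times.
\end{lemma}

Let $S$ be a compact connected surface with boundary. An essential closed curve $\gamma$ \emph{fills} $S$ if any two boundary lines of the universal cover of $S$ are separated by a lift of $\gamma$. Here a lift \emph{separates} two lines if it crosses an arc between them an odd number of times. For a hyperbolic metric with geodesic boundary, this is the usual condition that the geodesic cuts $S$ into discs and boundary collars. Every essential closed curve in $S$ can be homotoped to fill a $\pi_1$-injective subsurface, namely a neighborhood of its geodesic together with the complementary discs.

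Now let $S$ be an essential subsurface of $\Sigma$ with $\omega(\bd S)>0$. By the loop theorem, each component of $\Sigma$ cut along $\bd S$ is $\pi_1$-injective in $H$. So each lift of such a component to $P$ is simply connected, and the preimage of $\bd S$ consists of lines. For a lift $R$ of $S$ and a closed curve $\delta$ in $S$, let $\ell_R(\delta)$ be the number of mixed lifts of $\delta$ that lie in $R$. Extend $\ell_R$ additively to unions of curves. Then
\[
\delta\wedge D=\sum_R\ell_R(\delta),
\]
where the sum runs over all lifts of $S$.

\begin{lemma}\label{splitting}
Suppose that $\ell_R(\bd S)>0$. Then $\ell_R$ is the translation length function of a nontrivial one-edge splitting of $\pi_1(S)$ over the trivial group.
\end{lemma}

\begin{proof}
The stabilizer of $R$ is $\pi_1(S)$. It acts on the tree dual to the lifts of $D$, freely on edges and without inversions. Collapse all edges outside the $\pi_1(S)$-orbit of the edge dual to $\widetilde D$. Translation length in the resulting tree counts the mixed lifts that lie in $R$. The splitting is nontrivial because a boundary curve has positive length.
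\end{proof}

\section{Girth of One-Sided Splittings}\label{onesided}

In this section we prove Theorem~\ref{counter}. Fix $g\geq3$. Let $\Phi$ be the connected sum of $g$ projective planes. Let $F\to\Phi$ be the orientation cover, with deck involution $\iota$. The surface $F$ has genus $g-1\geq2$. Let $W$ be the mapping cylinder of $F\to\Phi$. It is an orientable twisted $I$-bundle over $\Phi$ with boundary $F$.

Let $V$ be a handlebody with boundary $F$, and set $M=V\cup W$. Choose a disc $\Delta$ in $\Phi$. Let $H$ be the union of $V$ and the part of $W$ over $\Delta$. Let $H'$ be the closure of the rest of $W$. Then $H$ is $V$ with a $1$-handle attached, and $H'$ is an $I$-bundle over a surface with boundary. So $H\cup H'$ is a Heegaard splitting of $M$ of genus $g$.

Let $\dd_V$ be the set of essential curves in $F$ that bound discs in $V$. Let $d(V)$ be the distance between $\dd_V$ and $\iota\dd_V$ in the curve complex of $F$. The limiting argument in the next proof is that of Kobayashi and Luo; see \cite{He} and \cite[Section 1]{Jo}. We use standard facts about the space $\PML$ of projective measured laminations on $F$, for which see \cite{FLP}.

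\begin{lemma}\label{choice}
There are handlebodies $V$ with $d(V)$ arbitrarily large and with $H_1(M;\Z/2)\cong(\Z/2)^g$.
\end{lemma}

\begin{proof}
The kernel $L$ of $H_1(F;\Z/2)\to H_1(W;\Z/2)$ is a Lagrangian subspace. The mapping class group acts transitively on such subspaces. So there is a handlebody $V_0$ whose meridians span $L$. For any such handlebody we have
\[
H_1(M;\Z/2)=H_1(W;\Z/2)=(\Z/2)^g.
\]
This persists when we reglue by a map that acts trivially on $H_1(F;\Z/2)$.

The closure of $\dd_{V_0}$ is nowhere dense in $\PML$ \cite{Ma}. Choose a pseudo-Anosov map $f$ whose repelling lamination lies outside this closure. Pass to a power that acts trivially mod $2$. Let $\lambda$ be the attracting lamination.

The involution $\iota$ reverses the intersection form, so it does not act as $\pm1$ on $H_1(F;\Z)$. Hence some simple closed curve $x$ is not isotopic to $\iota x$. The images of $\lambda$ under high powers of the Dehn twist about $x$ converge to $x$. So there is an even power $h$ of this twist for which $\mu=h\lambda$ satisfies $\iota\mu\neq\mu$.

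Let $V_k$ be the handlebody with disc set $hf^k\dd_{V_0}$. These sets converge uniformly to $\mu$, and their images under $\iota$ converge uniformly to $\iota\mu$. Suppose that $d(V_k)$ has a bounded subsequence. Take paths of a fixed length from $\dd_{V_k}$ to $\iota\dd_{V_k}$, and pass to limits of their vertices. We obtain laminations $\mu=\mu_0,\mu_1,\dots,\mu_r=\iota\mu$ in which consecutive terms have intersection number zero. Since $\mu$ is filling and uniquely ergodic, every $\mu_i$ equals $\mu$. This contradicts $\iota\mu\neq\mu$.
\end{proof}

\begin{lemma}\label{strong}
Choose $V$ as in Lemma~\ref{choice} with $d(V)\geq4g$. Then $M$ is hyperbolic and has Heegaard genus $g$. No essential disc in $H$ is disjoint from an essential disc in $H'$.
\end{lemma}

\begin{proof}
The mod $2$ homology shows that the Heegaard genus is $g$. The double cover $F\times I\to W$ extends to a double cover $\widehat M\to M$, in which $V$ lifts to two copies. This gives $\widehat M$ a splitting of genus $g-1$ with disc sets $\dd_V$ and $\iota\dd_V$. A manifold with a splitting of distance at least three is irreducible, atoroidal, and not Seifert fibered \cite{He}. By geometrization \cite{MT}, the manifolds $\widehat M$ and $M$ are hyperbolic.

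Suppose that $H$ and $H'$ contain disjoint essential discs. By Casson and Gordon \cite[Theorem 3.1 and its proof]{CG}, either the splitting is reducible, or $M$ contains a closed orientable incompressible surface of positive genus less than $g$.

In the first case a reducing sphere bounds a ball. Then $M$ has a splitting of genus less than $g$, which is impossible. In the second case $\widehat M$ contains an incompressible surface of positive genus at most $2g-3$. By Hartshorn's theorem \cite{Ha}, the distance of any splitting is at most twice the genus of such a surface. This gives $d(V)\leq4g-6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $V$ as in Lemma~\ref{strong}. Property (2) follows from that lemma and Lemma~\ref{simple}.

For property (1), choose $m\in\dd_V$. The curves $m$ and $\iota m$ have the same projection to $\Phi$, so they are homotopic in $W$. Hence $\iota m$ is null-homotopic in $M$. Since $d(V)>0$, the curve $\iota m$ does not bound a disc in $V$. By Dehn's lemma it is nontrivial in $\pi_1(V)$, and hence in $\pi_1(H)=\pi_1(V)*\Z$. It misses the cocore of the $1$-handle, so it has girth zero.

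Write $\iota m=w^k$ in $\pi_1(H)$, where $w$ is not a proper power. Then $w$ has girth zero. The group $\pi_1(M)$ is torsion-free, so $w$ is trivial in $\pi_1(M)$. By van Kampen's theorem, the kernel of $\pi_1(H)\to\pi_1(M)$ is the image of the kernel of $\pi_1(\Sigma)\to\pi_1(H')$. So $w$ is represented by a closed curve in $\Sigma$ that is null-homotopic in $H'$. This proves (1).

Finally, a Heegaard surface of genus $g-1$ and distance greater than $2(g-1)$ is the only Heegaard surface of that genus up to isotopy \cite{ST}. So different values of $d(V)$ give different manifolds $\widehat M$. A closed manifold has finitely many double covers, so we obtain infinitely many manifolds $M$.
\end{proof}

A vertical disc in $H'$ meets the cocore of the $1$-handle twice. In the language of \cite{Je}, these splittings therefore have algebraic girth zero and geometric girth exactly two.

\section{Main Theorem}\label{main}

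We begin by stating the Main Lemma. Its proof is deferred to Section~\ref{mainlemma}.

\begin{lemma}[\textbf{Main Lemma}]\label{key}
Let $S$ be an essential subsurface of $\Sigma$ with $\omega(\bd S)>0$. Let $D$ be an essential disc. There is a nonempty finite set $\rr$ of lifts of $S$ such that $\ell_R(\bd S)=2k_R$ is positive and even for each $R\in\rr$, and such that the following statements hold with $t=\sum_{R\in\rr}(k_R-1)$.
\begin{enumerate}
\item For every union $C$ of components of $\bd S$,
\[
\sum_{R\in\rr}\ell_R(C)\;\geq\;\bigl(1+\lceil t/2\rceil\bigr)\,\omega(C).
\]
\item If $\gamma$ fills $S$ and $k_R=1$, then $\ell_R(\gamma)\geq1$.
\item Suppose that $t=0$ and that $S$ has a hyperbolic metric with geodesic boundary. If $\gamma$ is a closed geodesic that fills $S$ and is not a proper power in $\pi_1(S)$, then $\omega(\gamma)\leq\gamma\wedge D$.
\end{enumerate}
\end{lemma}

The next two lemmas keep this notation. Since $\bd S$ separates $\Sigma$, the number $\omega(\bd S)$ is even. We write $\omega(\bd S)=2N$ and $j=\lceil t/2\rceil$.

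\begin{lemma}\label{count}
Suppose that $\gamma$ fills $S$ and that $N\geq4$. Then $\gamma\wedge D\geq N$. If $t\geq1$, then $\gamma\wedge D\geq2N-4$.
\end{lemma}

\begin{proof}
Let $s$ be the number of $R\in\rr$ with $k_R=1$. Part (2) of the Main Lemma gives $\gamma\wedge D\geq s$. For the other lifts we have $k_R\leq2(k_R-1)$. Part (1), with $C=\bd S$, now gives
\[
(1+j)N\leq\sum_{R\in\rr}k_R\leq s+2t\leq s+4j.
\]
Thus $s\geq N+j(N-4)$, and both claims follow.
\end{proof}

Theorem~\ref{filling} is an immediate consequence.

\begin{proof}[Proof of Theorem~\ref{filling}]
There is nothing to prove if $N\leq3$. Otherwise Lemma~\ref{count} applies to every essential disc $D$, so $N\leq\girth(\gamma)$.
\end{proof}

\begin{lemma}\label{partial}
Divide the components of $\bd S$ into sets $C$ and $C'$, with $\omega(C)\geq4$. Let $\gamma$ be a closed curve in $S$ with $\ell_R(\gamma)+\ell_R(C')\geq2$ for every $R\in\rr$. Then $\gamma\wedge D\geq\omega(C)$.
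\end{lemma}

\begin{proof}
For each $R\in\rr$ we have
\[
\ell_R(\gamma)\geq2-\ell_R(C')=\ell_R(C)-2(k_R-1).
\]
Sum over $\rr$ and use part (1) of the Main Lemma. The result is
\[
\gamma\wedge D\geq(1+j)\,\omega(C)-4j\geq\omega(C).\qedhere
\]
\end{proof}

Our last lemma compares $N$ with the girth of simple curves.

\begin{lemma}\label{arcs}
Let $S$ be an essential subsurface with $\chi(S)<0$. Suppose that every essential simple closed curve in $S$ has girth at least $n\geq2$. Then $N\geq3n/2$. If $N=3$, then $n=2$ and $\chi(S)=-1$.
\end{lemma}

\begin{proof}
Choose an essential disc that meets $S$ in $N$ arcs. These arcs cut $S$ into discs, since any other piece would contain an essential simple curve of girth zero. The dual graph is therefore a spine of $S$ with $N$ edges. Each embedded cycle is an essential simple closed curve that meets the disc once per edge. So every cycle has length at least $n$.

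The graph has rank at least two. It contains either two cycles with no common edge, or three paths with the same endpoints and disjoint interiors. In the first case $N\geq2n$. In the second case we add the lengths of the three cycles to get $2N\geq3n$.

If $N=3$, then $n=2$. The graph has no loops, so it has at least two vertices. Hence $\chi(S)=-1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume that $S$ is connected and that $n>0$. By the loop theorem, $S$ is then $\pi_1$-injective in $H$. It suffices to treat a non-simple curve $\gamma$ that is not a proper power in $\pi_1(S)$. Indeed, once this is done, every essential curve that is not a proper power has girth at least $n$. Its proper powers then have girth at least $2n$.

Replace $S$ by the subsurface that $\gamma$ fills. Every essential simple closed curve in the new $S$ still has girth at least $n$. In particular $S$ is essential and $\omega(\bd S)>0$. By the choice of $\gamma$ we have $\chi(S)<0$. So $\pi_1(H)$ is nonabelian, and $n\geq2$ by Lemma~\ref{simple}. Lemma~\ref{arcs} gives $N\geq3n/2\geq3$.

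Give $S$ a hyperbolic metric with geodesic boundary, and make $\gamma$ geodesic. Let $D$ be any essential disc, and apply the Main Lemma. We show that $\gamma\wedge D\geq2n$. There are three cases.

\medskip
\textbf{Case 1: $t=0$.}
A self-intersection divides $\gamma$ into two geodesic loops. Each contains a simple geodesic loop, which is essential in $S$. These two simple loops have only finitely many points in common, and every essential disc meets each of them at least $n$ times. So $\omega(\gamma)\geq2n$. Part (3) of the Main Lemma gives $\gamma\wedge D\geq2n$.

\medskip
\textbf{Case 2: $t\geq1$ and $N\geq4$.}
We claim that $N\geq n+2$. For $n=2$ this is the hypothesis. For $n\geq3$ it follows from $N\geq\lceil3n/2\rceil$. Lemma~\ref{count} now gives $\gamma\wedge D\geq2N-4\geq2n$.

\medskip
\textbf{Case 3: $N=3$.}
Here $n=2$, and $\pi_1(S)$ is free of rank two. By Lemma~\ref{splitting}, each $R\in\rr$ determines a splitting of one of two kinds, for some basis $u,v$.
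\begin{itemize}
\item The splitting is the free product $\langle u\rangle*\langle v\rangle$. The elements of length zero are the conjugates of powers of $u$ and of $v$. No element has length one.
\item The splitting has vertex group $\langle u\rangle$ and stable letter $v$. The elements of length zero are the conjugates of powers of $u$. Those of length one are the conjugates of the elements $(u^iv)^{\pm1}$.
\end{itemize}

Suppose first that $\gamma$ does not belong to any basis. It is not a proper power, so $\ell_R(\gamma)\geq2$ for every $R\in\rr$. Lemma~\ref{partial}, with $C=\bd S$, gives $\gamma\wedge D\geq6$.

Suppose next that $\gamma$ belongs to a basis. By a theorem of Nielsen \cite{Ni}, homologous basis elements of a free group of rank two are conjugate. In a one-holed torus, every primitive homology class is represented by a simple basis element. Since $\gamma$ is not simple, $S$ must be a pair of pants.

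Orient the boundary curves so that $c_1+c_2+c_3=0$ in $H_1(S;\Z)=\Z^2$. The three integers $\det(\gamma,c_i)$ sum to zero. None of them vanishes, since otherwise Nielsen's theorem would make $\gamma$ conjugate to some $c_i^{\pm1}$. So one of them, say $\det(\gamma,c_3)$, has absolute value at least two.

By the list above, two basis elements whose $\ell_R$-lengths sum to at most one have determinant $0$ or $\pm1$. Hence $\ell_R(\gamma)+\ell_R(c_3)\geq2$ for every $R\in\rr$. Also $\omega(c_1\cup c_2)\geq2n=4$. Lemma~\ref{partial}, with $C=c_1\cup c_2$, gives $\gamma\wedge D\geq4=2n$.
\end{proof}

\begin{example}\label{octahedron}
We show that Theorem~\ref{filling} is sharp. An annulus $S$ around a simple curve $\gamma$ has $\omega(\bd S)=2\girth(\gamma)$. It remains to find a filling curve with $\girth(\gamma)=0$ and $\omega(\bd S)=6$.

Draw an octahedron on the boundary of a ball, and color its faces as a checkerboard. Call the black faces $b_1,\dots,b_4$, and let $w_i$ be the white face antipodal to $b_i$. Mark a small disc in each face. Through each vertex draw two crossing arcs, each joining the discs in two faces that are opposite at that vertex. The twelve arcs join every pair $b_i,b_j$ and every pair $w_i,w_j$. Write $ij$ for the endpoint in $b_i$ of the arc to $b_j$, and label the white endpoints in the same way.

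Glue the disc in $b_i$ to the disc in $w_i$ by the antipodal map followed by a rotation, sending $ij$ to $i\sigma_i(j)$. Here
\[
\sigma_1=(2\,3\,4),\qquad\sigma_2=(1\,3\,4),\qquad\sigma_3=(1\,2\,4),\qquad\sigma_4=\mathrm{id}.
\]
We obtain a handlebody of genus four. The arcs close up to a single curve $\gamma$, which visits the black endpoints in the order
\[
12,\ 21,\ 31,\ 13,\ 41,\ 14,\ 24,\ 42,\ 23,\ 32,\ 43,\ 34.
\]
Let $x_1,\dots,x_4$ be the basis dual to the glued discs, oriented from black to white. The word of $\gamma$ has alternating exponents. It therefore lies in the proper free factor generated by the three elements $x_ix_1^{-1}$ with $i\geq2$. So $\girth(\gamma)=0$.

Let $S$ be a regular neighborhood of $\gamma$. In the universal cover of $S$, the lifts of $\gamma$ are lines in a tree, and any two meet at most once. So $\gamma$ fills $S$. The Whitehead graph of $\bd S$ is the edge graph of the cube with every edge doubled. Every cut of this graph has at least six edges. After a vertex is deleted, every cut has at least four edges. By \cite[Lemmas 6.1 and 7.1]{Je}, an essential disc meets $\bd S$ in at least as many points as there are edges in one cut of the first kind, or in two cuts of the second kind. Each glued disc meets $\bd S$ six times, so $\omega(\bd S)=6$.
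\end{example}

\section{Main Lemma}\label{mainlemma}

In this section we prove Lemma~\ref{key}. We represent $\bd\widetilde D$ by a finite planar graph, and we show that each face of the graph supplies an essential disc.

\begin{proof}[Proof of Lemma~\ref{key}]
The lines over $\bd S$ cut $P$ into simply connected \emph{regions}. Let $G$ be the dual graph, with a vertex for each region and an edge for each line. Then $G$ is homotopy equivalent to $P$. Each edge joins a lift of $S$ to a lift of a component of the complement of $S$.

Only finitely many lines are mixed. The dual edges form a mod $2$ cycle in $G$, namely the cycle that represents $\bd\widetilde D$. So every vertex meets an even number of these edges. Since $D$ is essential, $\bd\widetilde D$ separates $P$ into two noncompact pieces. It is therefore nonzero in $H_1(P;\Z/2)$, and there is at least one mixed line.

Let $\Theta$ be a connected component of the graph formed by these edges. Let $\rr$ be the set of lifts of $S$ that are vertices of $\Theta$. The degree of $R\in\rr$ in $\Theta$ is $\ell_R(\bd S)$, which is a positive even number $2k_R$. Draw $\Theta$ in $P$ so that each edge crosses its own line once and meets no other line. Embed $P$ in the $2$-sphere.

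\medskip
\textbf{The faces of $\Theta$.}
By Euler's formula, the number of faces of $\Theta$ in the sphere is
\[
2+\sum_v\Bigl(\tfrac12\deg v-1\Bigr)\geq2+t,
\]
where the sum runs over all vertices of $\Theta$. All degrees are even, so the faces can be colored black and white with each edge bordering one face of each color.

The boundary of a face is thus a closed curve in $P$ that runs over each edge at most once. It crosses some line exactly once, so it is essential in $P$. It is null-homotopic in $\widetilde H$. Its projection to $\Sigma$ is therefore essential in $\Sigma$ and null-homotopic in $H$, and Lemma~\ref{loop} applies to it.

\medskip
\textbf{Proof of (1).}
Call an edge of $\Theta$ a \emph{$C$-edge} if its line lies over $C$. Every edge has exactly one end in $\rr$, so the number of $C$-edges is $\sum_{R\in\rr}\ell_R(C)$. By Lemma~\ref{loop}, every face has at least $\omega(C)$ such edges on its boundary. One of the two colors is used by at least $\lceil(2+t)/2\rceil=1+\lceil t/2\rceil$ faces. Faces of the same color have no edge in common. This proves (1).

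\medskip
\textbf{Proof of (2).}
Suppose that $k_R=1$. Let $\alpha_R$ be an arc in $R$ joining its two mixed boundary lines. Since $R$ is contractible, a class in $H_1(R,\bd R;\Z/2)$ is determined by its boundary. So $\bd\widetilde D\cap R$ and $\alpha_R$ represent the same class. It follows that a lift of $\gamma$ in $R$ is mixed exactly when it separates the two mixed lines. If $\gamma$ fills $S$, then there is such a lift. This proves (2).

\medskip
\textbf{Proof of (3).}
If $t=0$, then $k_R=1$ for every $R\in\rr$. Take each $\alpha_R$ to be geodesic, and draw the part of $\Theta$ in $R$ along $\alpha_R$. A lift of the geodesic $\gamma$ crosses $\alpha_R$ once if it is mixed, and otherwise misses it. The boundary of any face runs over each $\alpha_R$ at most once. After a small perturbation, its projection to $\Sigma$ is in general position with $\gamma$ and crosses $\gamma$ at most
\[
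\sum_{R\in\rr}\ell_R(\gamma)\leq\gamma\wedge D
\]
times. Lemma~\ref{loop} gives $\omega(\gamma)\leq\gamma\wedge D$.
\end{proof}

\section{Girth of Boundary Relators}\label{boundary}

We finish with Theorem~\ref{relators}. We use the Freiheitssatz of Magnus \cite{LS} in the following form. If $A$ is a free factor of a free group, and $c$ is not conjugate into $A$, then $A$ meets the normal closure of $c$ trivially.

\begin{proof}[Proof of Theorem~\ref{relators}]
Let $n$ be the least girth of an essential simple closed curve in $\nn(\bd S)$. We may assume that $n\geq4$, and we must show that $\girth(\gamma)\geq n$. Each component of $\bd S$ has positive girth, so $S$ is essential.

Cap the boundary curves of $S$ with discs to form a closed surface $\overline S$. The curves in $\nn(\bd S)$ are those that are null-homotopic in $\overline S$. Let $S_1\subset S$ be the subsurface that $\gamma$ fills. Let $C$ be the union of the components of $\bd S_1$ that are null-homotopic in $\overline S$. Each of them has girth at least $n$. The set $C$ is nonempty, since otherwise $S_1$ would be $\pi_1$-injective in $\overline S$. There are two cases.

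\medskip
\textbf{Case 1: $C$ has at least two components.}
Then $\omega(\bd S_1)\geq2n\geq8$. Theorem~\ref{filling} gives $\girth(\gamma)\geq n$.

\medskip
\textbf{Case 2: $C$ is a single curve $c$.}
The curve $c$ bounds a disc in $\overline S$. This disc cannot contain $S_1$, for then $c$ would be the only boundary curve of $S_1$, and $S_1$ would be a disc. The union of $S_1$ and the disc is $\pi_1$-injective in $\overline S$. Hence $\gamma$ lies in the normal closure of $c$ in $\pi_1(S_1)$.

Let $C'=\bd S_1-c$. Apply the Main Lemma to $S_1$ and an arbitrary essential disc $D$. We claim that $\ell_R(\gamma)+\ell_R(C')\geq2$ for every $R\in\rr$.

We may assume that $\ell_R(C')\leq1$. Since $\ell_R(\bd S_1)\geq2$, we then have $\ell_R(c)\geq1$. So $c$ is not conjugate into a vertex group of the splitting in Lemma~\ref{splitting}. By the Freiheitssatz, neither is $\gamma$. Thus $\ell_R(\gamma)\geq1$, which proves the claim when $\ell_R(C')=1$.

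If $\ell_R(C')=0$, then $\ell_R(c)=2k_R$ is even. Translation length mod $2$ is a homomorphism, and it vanishes on $c$. So $\ell_R(\gamma)$ is even as well as positive. This proves the claim.

Lemma~\ref{partial} now gives $\gamma\wedge D\geq\omega(c)\geq n$. Since $D$ was arbitrary, $\girth(\gamma)\geq n$.
\end{proof}

\begin{thebibliography}{FLP}

\bibitem[CG]{CG} A. Casson and C. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach, and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[Ha]{Ha} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem[He]{He} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem[Je]{Je} C. Jerdonek, \emph{The girth of a Heegaard splitting}, Ph.D. thesis, University of California, Davis, 2005, arXiv:math/0506558.

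\bibitem[Jo]{Jo} J. Johnson, \emph{One-sided and two-sided Heegaard splittings}, arXiv:1112.0471.

\bibitem[JR]{JR} J. Johnson and J. H. Rubinstein, \emph{Mapping class groups of Heegaard splittings}, arXiv:math/0701119.

\bibitem[Li]{Li} T. Li, \emph{Heegaard surfaces and the distance of amalgamation}, Geom. Topol. \textbf{14} (2010), 1871--1919.

\bibitem[LS]{LS} R. Lyndon and P. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem[Ma]{Ma} H. Masur, \emph{Measured foliations and handlebodies}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 99--116.

\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{The Geometrization Conjecture}, Clay Mathematics Monographs 5, Amer. Math. Soc., 2014.

\bibitem[Ni]{Ni} J. Nielsen, \emph{Die Isomorphismen der allgemeinen, unendlichen Gruppe mit zwei Erzeugenden}, Math. Ann. \textbf{78} (1917), 385--397.

\bibitem[Ru]{Ru} J. H. Rubinstein, \emph{One-sided Heegaard splittings of 3-manifolds}, Pacific J. Math. \textbf{76} (1978), 185--200.

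\bibitem[ST]{ST} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. \textbf{10} (2006), 593--617.

\end{thebibliography}

\end{document}
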